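# Eigenvalue comparison for Schrödinger operators without regular ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Simon and Weidl compared every negative eigenvalue of $-\Delta+V_0-W$ with the corresponding eigenvalue of $-\Delta-\beta W$, assuming that $-\Delta+V_0$ has a ground state bounded above and below. We replace this assumption by a necessary and sufficient one. In dimension $d\ge3$, the comparison holds for all eigenvalues if and only if it holds for the first. The upper bound is equivalent to a capacity inequality for the ground state, and it persists in every magnetic field. In dimensions one and two the first two eigenvalues decide the upper bound, with a dilation of the index if $d=2$.

## 1. Results

Let $u:\mathbb R^d\to(0,\infty)$ be continuous and let $\mathbf a\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$. A *test function* is a compactly supported Lipschitz function. Let $H_{u,\mathbf a}$ be the operator in $L^2(\mathbb R^d)$ defined by closing the form
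$$u\phi\mapsto\int u^2|(\nabla-i\mathbf a)\phi|^2,\qquad \phi\text{ a test function},$$
and put $H_u=H_{u,0}$. As in [FSW], this is the ground state representation of $(-i\nabla-\mathbf a)^2+V_0$ when $(-\Delta+V_0)u=0$. Call $u$ *regular* if $0<\inf u\le\sup u<\infty$.

For $0\le W\in L^1_{\rm loc}$, let $E_j(H_{u,\mathbf a}-W)\in[-\infty,0]$ be the minimum of $0$ and the $j$th min–max value over the functions $u\phi$. Let $\beta_j=\beta_j(u)$ and $\alpha_j=\alpha_j(u)$ be the least constants such that, for all $W\ge 0$,
$$|E_j(H_u-W)|\le|E_j(-\Delta-\beta_jW)|,\qquad |E_j(-\Delta-W)|\le|E_j(H_u-\alpha_jW)|.$$
They are $\infty$ if no such constant exists.

### Previous results

The main theorem of [FSW] is
$$\alpha_j(u),\ \beta_j(u)\le(\sup u/\inf u)^2\quad\text{for all }j. \tag{1}$$
To my knowledge this is still the best general comparison of individual eigenvalues. The closest related results are the following.

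- Frank, Lieb and Seiringer [FLS] showed, without regularity, that Cwikel–Lieb–Rozenblum (CLR) and non-endpoint Lieb–Thirring bounds follow from Sobolev inequalities. These are bounds by $\int W^p$, not by the free eigenvalues.
- Kerman and Sawyer [KS], following Fefferman and Phong, gave two-sided estimates for the eigenvalue count of $-\Delta-W$ itself.
- The diamagnetic inequality fails for higher eigenvalues [AHS]. Rozenblum [R] and Frank [F] showed that power-type bounds nevertheless carry over to magnetic operators.
- Higher-order Cheeger inequalities on graphs [LOT, LRTV], made sharp by Li [Li], reduce the $j$th eigenvalue to a problem about $j$ disjoint sets. Their loss grows with $j$, so they do not give a comparison uniform in $j$.

### New results

Constants $c,C>0$ depend only on $d$. For compact $F$ put
$$\operatorname{cap}_u(F)=\inf\Big\{\int u^2|\nabla\phi|^2:\ \phi\text{ a test function},\ \phi\ge1\text{ on }F\Big\}.$$
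Let $\kappa(u)$ be the least constant such that
$$\int_0^\infty\operatorname{cap}_1\big(F\cap\{u^2\ge s\}\big)\,ds\le\kappa(u)\operatorname{cap}_u(F)\quad\text{for all compact }F.$$
Clearly $\kappa(u)\le(\sup u/\inf u)^2$.

**Theorem A.** *Let $d\ge3$.*

*(a) If $\beta_1<\infty$, then for all $j$, $W$ and $\mathbf a$,*
$$|E_j(H_{u,\mathbf a}-W)|\le\big|E_j\big(-\Delta-C\beta_1\log(2+\beta_1)\,W\big)\big|.$$

*(b) $\alpha_j\le C\alpha_1$ for all $j$.*

*(c) $\kappa(u)/4\le\beta_1\le C\kappa(u)$. In particular, $\sup_j\beta_j<\infty$ if and only if $\kappa(u)<\infty$.*

For $u=1$, part (a) is a diamagnetic inequality for every eigenvalue, uniform in the field:
$$E_j\big((-i\nabla-\mathbf a)^2-W\big)\ge E_j(-\Delta-CW).$$
Part (a) also applies to every $H_u$ with a Gaussian heat kernel upper bound, and to every radially nondecreasing $u$ (see §4).

**Theorem B.**

*(a) If $d=1$, then $\beta_j\le4\beta_2$ for all $j$.*

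*(b) If $d=2$ and $\beta=\max(\beta_1,\beta_2)<\infty$, there is an integer $K\le C\beta^4$ such that for all $j$, $W$ and $\mathbf a$,*
$$|E_{K(j-1)+1}(H_{u,\mathbf a}-W)|\le|E_j(-\Delta-C\beta W)|.$$

*(c) If $d\le2$, then $(\sup u/\inf u)^2\le\alpha_1\beta_1$. Thus the two-sided comparison holds if and only if $u$ is regular.*

In each dimension, these upper bounds transfer every estimate on the number or the moments of the eigenvalues of $-\Delta-W$. The next theorem shows that the differences between the dimensions are real.

**Theorem C.**

*(a) If $d\le2$, there is $u$ with $\beta_1\le2$ and $\beta_j=\infty$ for all $j\ge2$.*

*(b) If $d=2$, then for every $k$ there is $u$ with $\beta_j\le Cj$ for all $j$ and $\beta_{k+1}\ge ck$. So $\sup_j\beta_j$ cannot be bounded in terms of finitely many $\beta_j$, and one cannot take $K=1$ in Theorem B(b).*

*(c) If $d\ge3$, the ratio $\sup_j\beta_j(u)/\beta_1(u)$ is unbounded in $u$. So the logarithm in Theorem A(a) cannot be deleted.*

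I do not claim that the logarithm has the optimal order. For regular $u$ and $\mathbf a=0$, (1) has the advantage of an explicit constant.

## 2. Preliminaries

By monotone convergence we may take $W$ bounded with compact support. Fix $\tau>0$ and put
$$q_u[\phi]=\int u^2(|\nabla\phi|^2+\tau|\phi|^2),\qquad \|\phi\|_W^2=\int Wu^2|\phi|^2,$$
$$\mu_j^u(W)=\sup_{\dim X=j}\ \inf_{0\ne\phi\in X}\frac{\|\phi\|_W^2}{q_u[\phi]},$$
where $X$ runs over spaces of test functions. We call the last ratio the *quotient* of $\phi$. Define $q_{u,\mathbf a}$ and $\mu_j^{u,\mathbf a}$ in the same way. We write $\mu_j=\mu_j^1$ in the *free* case $u=1$, and $\mu_j^u(W;\tau)$ when $\tau$ varies.

We have $E_j(H_{u,\mathbf a}-tW)<-\tau$ exactly when $t\mu_j^{u,\mathbf a}(W)>1$. Hence $|E_j(H_{u,\mathbf a}-W)|\le|E_i(-\Delta-\beta W)|$ holds for all $W$ if and only if
$$\mu_j^{u,\mathbf a}(W)\le\beta\,\mu_i(W)\quad\text{for all }W\text{ and }\tau.$$
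We prove the theorems in this form. Rescaling to a small ball, where $u$ is almost constant, shows that $\alpha_1,\beta_1\ge1$.

The $\mu_j^u(W)$ are the eigenvalues of the compact Birman–Schwinger operator $W^{1/2}(H_u+\tau)^{-1}W^{1/2}$. Let $N_u(W)=\#\{j:\mu_j^u(W)>1\}$. This is the least codimension of a subspace on which $\|\phi\|_W^2\le q_u[\phi]$. Consequently $N_u(\sum_{i\le p}W_i)\le\sum_{i\le p}N_u(pW_i)$.

An *annulus* is a set $A=\{r\le|x-z|<R\}$ with $0\le r<R$; balls are the case $r=0$. Its *double* is $2A=\{r/2\le|x-z|<2R\}$. We quote three results.

**(GNY)** [GNY, Theorem 1.1]. There is $c_0=c_0(d)\in(0,1]$ with the following property. For every nonzero finite nonatomic measure $m$ on $\mathbb R^d$ and every $k$, there are $k$ annuli with disjoint doubles, each of measure at least $c_0\,m(\mathbb R^d)/k$.

**(CLR)** [FLS]. If $p>1$ and $\mu_1^u(U)\le M\|U\|_p$ for all $U\ge0$, then $N_u(U)\le e^{p-1}M^p\int U^p$. (The hypothesis is the dual form of a Sobolev inequality for $H_u+\tau$. The Beurling–Deny assumption of [FLS] holds with $\omega=u$.)

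**(Cap)** [M, §2.3]. For every test function, $\int_0^\infty\operatorname{cap}_u(\{|\phi|^2\ge s\})\,ds\le4\int u^2|\nabla\phi|^2$.

Let $\chi_A$ be the radial, piecewise linear cutoff equal to $1$ on $A$ and to $0$ outside $2A$. The *bump* of a ball $B$ of radius $s$ is $b_B=s^{-2}1_B$. Let $\mathcal U_k$ be the set of pointwise maxima of at most $k$ bumps.

For $k$ annuli with disjoint doubles, $\sum_A|\nabla\chi_A|^2\le4U$, where $U\in\mathcal U_{2k}$ is built from the balls $B(z,r)$ and $B(z,2R)$. Therefore
$$\sum_Aq_u[\chi_A\phi]\le2q_u[\phi]+8\|\phi\|_U^2. \tag{2}$$
Also $|\nabla\chi_A|\le2/|x-z|$, so Hardy's inequality gives
$$q_1[\chi_A\phi]\le Cq_1[\phi]\qquad(d\ge3). \tag{3}$$

## 3. Four lemmas valid in every dimension

**Lemma 1.** *Suppose finitely many test functions satisfy $\|\sum c_i\phi_i\|_W^2\le\sum|c_i|^2$ for all $(c_i)$. Then for every $l$,*
$$\sum\|\phi_i\|_W^2\le l-1+\mu_l^u(W)\sum q_u[\phi_i].$$

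*Proof.* By the singular value decomposition, there is an orthogonal projection $\Pi$ in $L^2(Wu^2)$, of rank at most $l-1$, with $\|\phi\|_W^2\le\|\Pi\phi\|_W^2+\mu_l^u(W)q_u[\phi]$. The hypothesis gives $\sum\|\Pi\phi_i\|_W^2\le\operatorname{rank}\Pi$. ∎

The next proof uses the normalized tensor square of Barak, Raghavendra and Steurer [BRS]. See [AHRS] for a related inequality for signed graphs.

**Lemma 2.** *For $l\le n$ we have $\mu_n^{u,\mathbf a}(W)\le\frac{2n}{n-l+1}\mu_l^u(W)$. In particular, $\mu_n^{u,\mathbf a}(W)\le4\mu_{\lceil n/2\rceil}^u(W)$.*

*Proof.* Let $0<\mu<\mu_n^{u,\mathbf a}(W)$. Choose $\phi_1,\dots,\phi_n$ orthonormal for $\|\cdot\|_W$ with $q_{u,\mathbf a}[\phi_i]\le1/\mu$. Put $\Phi=(\phi_i)$, $e=\Phi/|\Phi|$ and $G=\Phi\otimes\bar e$, with $G=0$ where $\Phi=0$.

The entries of $G$ are test functions, and $|G|=|\Phi|$. They satisfy the hypothesis of Lemma 1, because
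$$\Big|\sum_{i,j}c_{ij}G_{ij}\Big|^2\le\sum_j\Big|\sum_ic_{ij}\phi_i\Big|^2 .$$
Where $\Phi\ne0$, write $(\partial_k-i\mathbf a_k)\Phi=\zeta e+\xi$ with $\xi\perp e$. The vector potential cancels in $\partial_k(\Phi\otimes\bar\Phi)$, and $\partial_k|\Phi|=\operatorname{Re}\zeta$. Hence
$$\partial_kG=(\operatorname{Re}\zeta)\,e\otimes\bar e+\xi\otimes\bar e+e\otimes\bar\xi .$$
The three terms are orthogonal, so $|\nabla G|^2\le2|(\nabla-i\mathbf a)\Phi|^2$. Lemma 1 now gives $n\le l-1+2n\mu_l^u(W)/\mu$. ∎

In the next two proofs we assume $\mu:=\mu_n^u(W)>0$. Choose real $\phi_1,\dots,\phi_n$, orthonormal for $\|\cdot\|_W$, spanning a space $X$ on which the quotient is at least $\mu/2$. Put
$$\Phi=(\phi_i),\qquad e=\Phi/|\Phi|,\qquad dm=Wu^2|\Phi|^2dx .$$
Then $m(\mathbb R^d)=n$, and $m$ does not depend on the orthonormal basis of $X$.

Lemma 3 adapts the Gaussian rounding of [LRTV]; see also [LOT].

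**Lemma 3.** $\displaystyle\ \mu_n^u(W)\le C\beta_1\log(2n)\cdot\frac1n\sum_{j\le n}\mu_j(W)$.

*Proof.* Let $Y$ be a standard normal variable. Put $T(t)=\mathbb P(|Y|>|t|)$ and $\psi=\min(1,(2-nT)_+)$. The standard bounds $T(t)\le \exp(-t^2/2)$ and $|T'(t)|\le C(1+|t|)T(t)$ give
$$\mathbb P(\psi(Y)=1)=\frac1n,\qquad\mathbb E\psi(Y)^2\le\frac2n,\qquad\mathbb E\psi'(Y)^2\le\frac{C\log2n}n .$$
Let $\xi_1,\dots,\xi_n$ be independent standard Gaussian vectors in $\mathbb R^n$, and define test functions $g_i=|\Phi|\,\psi(\xi_i\cdot e)$. Let $S_i\subset\{\Phi\ne0\}$ be the set where $i$ is the first index with $\psi(\xi_i\cdot e)=1$. Put $s_i=m(S_i)$. We need three estimates.

First,
$$\mathbb E\sum s_i=n\big(1-(1-1/n)^n\big)\ge n/2 .$$

Second, $\xi_i\cdot\partial_ke$ is independent of $\xi_i\cdot e$, and $|\nabla\Phi|^2=|\nabla|\Phi||^2+|\Phi|^2|\nabla e|^2$. Hence
$$\mathbb E\sum q_u[g_i]\le C\log(2n)\sum q_u[\phi_i]\le Cn\log(2n)/\mu .$$

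Third, the indicator of $\{\psi=1\}$ is even. Its Hermite expansion shows that two standard normal variables with correlation $\rho$ both lie in this set with probability at most $n^{-2}+\rho^2/n$. By orthonormality, $\iint(e(x)\cdot e(y))^2\,dm\,dm=n$. Hence $\mathbb Es_i^2\le2$.

Now $s_i\le\mu_1^u(W1_{S_i})\,q_u[g_i]\le\beta_1\mu_1(W1_{S_i})\,q_u[g_i]$. The $S_i$ are disjoint, so Ky Fan's principle for the free Birman–Schwinger operator gives $\sum_i\mu_1(W1_{S_i})\le\sum_{j\le n}\mu_j(W)$. Apply Hölder's inequality to
$$s_i\le\big(\beta_1\mu_1(W1_{S_i})\big)^{1/3}\,q_u[g_i]^{1/3}\,(s_i^2)^{1/3}.$$
The result is
$$(n/2)^3\le\beta_1\sum_{j\le n}\mu_j(W)\cdot\frac{Cn\log2n}{\mu}\cdot2n.\qquad∎$$

The next lemma splits many eigenvalues into groups of bounded size. This is what removes the dependence on $n$.

**Lemma 4.** *Suppose $N_u(U)\le c_0n/8$ for every $U\in\mathcal U_{2k}$. Put $l=\lceil c_0n/(4k)\rceil$ and $c_1=c_0/320$. Then for every $W$ there are at least $k/2$ annuli $A$ with disjoint doubles such that*
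$$\mu_l^u(W1_A)\ge c_1\,\mu_n^u(W).$$

*Proof.* Apply (GNY) to $m$ and $k$, and let $U$ be as in (2). On a subspace $X'\subset X$ of codimension at most $c_0n/8$ we have $\|\phi\|_U^2\le q_u[\phi]$. Let $(\phi_i')$ be a $\|\cdot\|_W$-orthonormal basis of $X'$, and put $dm'=Wu^2\sum|\phi_i'|^2dx$.

The measure $m-m'$ is nonnegative and has mass at most $c_0n/8$. So all but at most $k/4$ of the annuli satisfy $m'(A)\ge c_0n/(2k)$.

By (2), $\sum_A\sum_iq_u[\chi_A\phi_i']\le20n/\mu$. So all but at most $k/4$ of the annuli satisfy $\sum_iq_u[\chi_A\phi_i']\le80n/(k\mu)$.

For an annulus with both properties, apply Lemma 1 to the weight $W1_A$ and the functions $\chi_A\phi_i'$:
$$\frac{c_0n}{2k}\le l-1+\mu_l^u(W1_A)\frac{80n}{k\mu}.$$
Since $l-1<c_0n/(4k)$, the claim follows. ∎

## 4. Dimension $d\ge3$

**Lemma 5.** *Let $\sigma=\frac1n\sum_{j\le n}\mu_j(W)$. There are $2n$ annuli with disjoint doubles such that $\mu_1(W1_A)\ge c\sigma$. Moreover,*
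$$\mu_n(W)\le\sigma\le C\mu_{2n}(W). \tag{4}$$

*Proof.* Assume $\sigma>0$. Choose $q_1$-orthonormal test functions $\phi_1,\dots,\phi_n$ with $\sum\int W|\phi_i|^2\ge n\sigma/2$. Apply (GNY) to the measure $W\sum|\phi_i|^2dx$ with $k=4n$, and let $U\in\mathcal U_{8n}$ be as in (2).

Since $\int U^{d/2}\le Cn$, the free CLR bound gives $\mu_j(U)\le C(n/j)^{2/d}$. As $2/d<1$, Ky Fan's principle yields
$$\sum_i\int U|\phi_i|^2\le\sum_{j\le n}\mu_j(U)\le Cn .$$
By (2), at least $2n$ of the annuli satisfy $\sum_iq_1[\chi_A\phi_i]\le C$. Each of them also satisfies $\sum_i\int_AW|\phi_i|^2\ge c\sigma$. So some $\chi_A\phi_i$ has quotient at least $c\sigma$ for the weight $W1_A$. These $2n$ functions live on disjoint sets, which proves (4). ∎

### Proof of Theorem A(a)

By the Hölder and Sobolev inequalities, $\mu_1^u(U)\le\beta_1\mu_1(U)\le C\beta_1\|U\|_{d/2}$. By (CLR), there is therefore a positive integer $K\le C\beta_1^{d/2}$ such that
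$$N_u(U)\le c_0Kk/8\quad\text{for all }k\text{ and all }U\in\mathcal U_{2k}.$$
Lemma 3 and (4) give, with $\beta^*=C\beta_1\log(2+\beta_1)$,
$$\mu_l^u(W)\le\beta^*\mu_l(W)\quad\text{for all }W\text{ and all }l\le K. \tag{5}$$

Now let $n>K$ and $k=\lfloor n/K\rfloor$. Lemma 4 applies, with $l\le K$. By (5), each of its annuli satisfies $\mu_l(W1_A)\ge c_1\mu_n^u(W)/\beta^*$.

Multiply a nearly optimal space for $\mu_l(W1_A)$ by $\chi_A$ and use (3). We get an $l$-dimensional space of functions vanishing outside $2A$, with free quotient at least $c\mu_n^u(W)/\beta^*$. The doubles are disjoint, so the same bound holds on the sum of these spaces. That sum has dimension at least $kl/2\ge c_0n/8$. Hence
$$\mu_n^u(W)\le C\beta^*\mu_{\lceil c_0n/8\rceil}(W).$$
By (5) this also holds for $n\le K$.

A bounded number of applications of (4) gives $\mu_n^u(W)\le C\beta^*\mu_{2n}(W)$ for all $n$. Finally, by Lemma 2,
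$$\mu_j^{u,\mathbf a}(W)\le4\mu_{\lceil j/2\rceil}^u(W)\le C\beta^*\mu_j(W).\qquad∎$$

### Proof of Theorem A(b)

Lemma 5 gives $j$ annuli with disjoint doubles and $\mu_1(W1_A)\ge c\mu_j(W)$. Fix one, with centre $z$. Cover $A\setminus\{z\}$ by balls $B=B(y,s)$ with $s=|y-z|/8$, each meeting $A$, whose doubles have bounded overlap. Then $2B\subset2A$.

Let $\theta=\sup_B\mu_1(W1_B;\tau+s^{-2})$. Test with $\chi_B\phi$, sum over $B$ and use Hardy's inequality:
$$\int_AW|\phi|^2\le C\theta\Big(q_1[\phi]+\int\frac{|\phi|^2}{|x-z|^2}\Big)\le C\theta\,q_1[\phi].$$
Thus $\theta\ge c\mu_j(W)$, and some $B$ satisfies $\mu_1^u(W1_B;\tau+s^{-2})\ge c\mu_j(W)/\alpha_1$. Moreover,
$$q_u[\chi_B\phi]\le2\int u^2\big(|\nabla\phi|^2+(\tau+s^{-2})|\phi|^2\big).$$
So each of the $j$ disjoint sets $2A$ carries a function whose quotient for $u$ is at least $c\mu_j(W)/\alpha_1$. ∎

### Proof of Theorem A(c)

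Call $W$ a *Hardy weight* if $\int W|g|^2\le\int|\nabla g|^2$ for all test functions $g$. Let $h=h(u)$ be the least constant such that $\|\phi\|_W^2\le h\int u^2|\nabla\phi|^2$ for all $\phi$ and all Hardy weights. We prove
$$h\le\beta_1\le Ch,\qquad \kappa/4\le h\le4\kappa. \tag{6}$$

Letting $\tau\to0$ gives $h\le\beta_1$. Conversely, let $\mu_1(W)\le1$ and let $B$ have radius $\tau^{-1/2}$. By Hardy's inequality, $\int_BW|g|^2\le q_1[\chi_Bg]\le C\int|\nabla g|^2$. Hence $\|\phi\|_{W1_B}^2\le Ch\,q_u[\chi_B\phi]$. Summing over a lattice cover gives $\beta_1\le Ch$.

A Hardy weight satisfies $\int_FW\le\operatorname{cap}_1(F)$ for all compact $F$. By the layer cake formula, $\int_FWu^2\le\kappa\operatorname{cap}_u(F)$. Take $F=\{|\phi|^2\ge s\}$, integrate in $s$ and use (Cap). This gives $h\le4\kappa$.

For the last inequality, define on real functions $\rho\in C_c(\mathbb R^d)$
$$P(\rho)=\inf\Big\{\int|\nabla g|^2:\ g\text{ a real test function},\ g^2\ge\rho\Big\}.$$
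This functional is sublinear, because $|\nabla(g_1^2+g_2^2)^{1/2}|^2\le|\nabla g_1|^2+|\nabla g_2|^2$. It vanishes for $\rho\le0$. Fix a real test function $\phi\ge1$ on $F$. By the Hahn–Banach and Riesz theorems there is a measure $\nu\ge0$ with $\int\rho\,d\nu\le P(\rho)$ for all $\rho$, with equality for $\rho=u^2\phi^2$.

Mollifications of $\nu$ are Hardy weights, so $P(u^2\phi^2)\le h\int u^2|\nabla\phi|^2$. If $g^2\ge u^2\phi^2$, then $F\cap\{u^2\ge s\}\subset\{g^2\ge s\}$. Now (Cap) with $u=1$ gives $\kappa\le4h$. ∎

### Examples

**Green function bounds.** Suppose the kernel of $(H_u+\tau)^{-1}$, which is nonnegative, is at most $M|x-y|^{2-d}$ for all $\tau>0$. Comparing Birman–Schwinger kernels gives $h\le CM$, so $\beta_1\le CM$. A Gaussian heat kernel upper bound for all times implies this hypothesis.

**Radially nondecreasing $u$.** Here $\beta_1\le2$ in every dimension. Extend $\phi$ from $\{|x|>s\}$ by inversion in the sphere; if $d=1$, reflect each half-line separately. This at most doubles $\int|\nabla\phi|^2$ and $\int|\phi|^2$. Hence
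$$\int_{|x|>s}W|\phi|^2\le2\mu_1(W)\int_{|x|>s}(|\nabla\phi|^2+\tau|\phi|^2).$$
Integrating over the superlevel sets of $u^2$ proves the claim.

This example cannot be reduced to (1) by a form inequality $H_u\ge\varepsilon H_v$ with $v$ regular. Let $u$ increase by a factor $n$, to the value $u_n$, across each shell $2^n\le|x|\le2^n+1$, and be constant between shells. Such an inequality would give $\int|\nabla(u\phi/v)|^2\le C'\int u^2|\nabla\phi|^2$. Take $\phi=1$ on the $n$th shell, cut off on the scale $2^n$ before the neighbouring shells. The left side is at least of order $u_n^22^{n(d-1)}$, while the right side is $O(u_n^22^{n(d-2)})$.

## 5. Dimensions one and two

### Proof of Theorem B(a)

*Half-lines.* Let $W$ be supported in $[a,\infty)$. Let $\nu^u(W)$ be the supremum of the quotient over test functions vanishing on $(-\infty,a]$. We claim that
$$\nu^u(W)\le\beta_2\,\nu^1(W). \tag{7}$$
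Put $W_\varepsilon=W+\varepsilon^{-3/2}1_{[a-\varepsilon,a]}$. Imposing the single condition $\phi(a)=0$ shows that $\mu_2(W_\varepsilon)\le\max(\nu^1(W),\varepsilon^{1/2})$.

Next, test $\mu_2^u(W_\varepsilon)$ on the span of a function $\phi$ vanishing on $(-\infty,a]$ and a fixed function $\psi$ equal to $1$ near $a$. The added weight contributes at least a constant times $\varepsilon^{-1/2}|t|^2$ to $\|s\phi+t\psi\|^2_{W_\varepsilon}$. Hence $\liminf_{\varepsilon\to0}\mu_2^u(W_\varepsilon)\ge\nu^u(W)$, which proves (7).

The mirror image of (7) holds too. Letting $a\to-\infty$ gives $\beta_1\le\beta_2$.

*Nodal intervals.* Let $j\ge2$ and $\mu=\mu_j^u(W)>0$. Then $-\tau$ is the $j$th eigenvalue of $H_u-W/\mu$. By Sturm's oscillation theorem [W, Ch. 14], its eigenfunction has $j$ nodal intervals. Its restriction to each has quotient $\mu$.

On the two unbounded intervals apply (7). On a bounded interval, one half, say the left, carries at least half of $\|\phi\|_W^2$. Apply (7) to the restriction of $W$ to that half. Restrict the resulting free test function to the left half and reflect it about the midpoint.

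In every case the supremum of the free quotient over functions vanishing outside the interval is at least $\mu/(4\beta_2)$. Hence $\mu_j(W)\ge\mu/(4\beta_2)$. ∎

### Proof of Theorem B(b)

There is no CLR bound uniform in $\tau$ in the plane. The following lemma replaces it.

**Lemma 6.** *Let $d=2$. There is a positive integer $K_0\le C\beta^4$ such that $N_u(U)\le K_0k$ for all $k$ and all $U\in\mathcal U_k$.*

*Proof. One bump.* Let $B$ have radius $s$. The inequality $\|g\|_4^2\le C\|\nabla g\|_2\|g\|_2$ gives $\mu_1^u(U;s^{-2})\le C\beta s\|U\|_2$. Apply (CLR) with $p=2$ and parameter $s^{-2}$ to the weight $tb_B$, and test with $\chi_B\phi$. On a subspace of codimension at most $C\beta^2t^2$ we obtain
$$t\|\phi\|_{b_B}^2\le2q_u[\phi]+12\|\phi\|_{b_{2B}}^2 .$$
By Poincaré's inequality, $\mu_2^u(b_{2B})\le\beta\mu_2(b_{2B})\le C\beta$. So one more linear condition makes the right side at most $C\beta q_u[\phi]$. Thus $N_u(\Lambda b_B)\le C\beta^4\Lambda^2$ for $\Lambda\ge1$.

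Put $p=\lceil16/c_0\rceil$. By subadditivity we can choose $K_0\le C\beta^4$ such that
$$N_u(16V/c_1)\le K_0\quad\text{whenever }V\text{ is a sum of at most }8p+2\text{ bumps}. \tag{8}$$

*Induction on $k$.* The case $k<p$ follows from (8). Let $k\ge p$ and $U\in\mathcal U_k$, and suppose $n:=N_u(U)>K_0k$. Put $k'=\lfloor k/p\rfloor$. By the induction hypothesis, every $U'\in\mathcal U_{2k'}$ satisfies $N_u(U')\le2K_0k'\le c_0n/8$.

Apply Lemma 4 with $W=U$ and $k'$ in place of $k$. Since $\mu_n^u(U)>1$, we get at least $k'/2$ annuli with disjoint doubles and
$$N_u(U1_A/c_1)\ge c_0n/(4k')>K_0. \tag{9}$$
For each ball defining $U$, mark its centre and one boundary point. Some annulus $A=\{r\le|x-z|<R\}$ in (9) has at most $4k/k'\le8p$ marked points in $2A$. Consider a ball $B$ of radius $s$ that meets $A$ and has neither of its marked points in $2A$.

- If one of its marked points lies outside $B(z,2R)$, then $2s\ge R$. So $b_B1_A\le4b_{B(z,R)}$.
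- Otherwise both lie in $B(z,r/2)$, and $r/2\le s\le r$. So $b_B\le16b_{B(z,2r)}$.

Since $U$ is a maximum of bumps, $U1_A\le16V$ with $V$ as in (8). This contradicts (9). ∎

Now let $j\ge2$, $k=2j$ and $n=2pK_0j$, and assume $\mu=\mu_n^u(W)>0$. By Lemma 6, Lemma 4 applies, with $l\ge2$. Using $\beta_2\le\beta$, we obtain annuli $A_1,\dots,A_j$ with disjoint doubles and two-dimensional spaces $X_i$ such that
$$\int_{A_i}W|\phi|^2\ge\frac{c\mu}\beta\,q_1[\phi]\qquad(\phi\in X_i).$$
Since (3) fails in the plane, we glue these functions instead of cutting them off.

For $\phi_i\in X_i$ define $\tilde\phi_i=\phi_i$ on $A_i$. On each component of $\mathbb R^2\setminus A_i$ put $\tilde\phi_i=\chi_{A_i}\phi_i+(1-\chi_{A_i})\bar\phi_i$, where $\bar\phi_i$ is the mean of $\phi_i$ over the part of $2A_i$ in that component. Let $D_i$ be the disc bounded by the outer circle of $2A_i$, and let $o_i$ be the constant value of $\tilde\phi_i$ outside $D_i$. By Poincaré's inequality on the collars $2A_i\setminus A_i$ and by Cauchy–Schwarz,
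$$\|\nabla\tilde\phi_i\|_2\le C\|\nabla\phi_i\|_2,\qquad\|\tilde\phi_i\|_{L^2(D_i)}\le C\|\phi_i\|_2 .$$

Put $g=\sum_i(\tilde\phi_i-o_i)$. Each $2A_i$ is connected and disjoint from the other doubles, so $g-\tilde\phi_i$ is constant on $2A_i$. Requiring these $j$ constants to vanish leaves a subspace of $\bigoplus X_i$ of dimension at least $j$.

The discs $D_i$ are nested or disjoint. On this subspace, $g(x)=\tilde\phi_i(x)$ if $D_i$ is the smallest disc containing $x$, and $g=0$ outside all the discs. Therefore
$$q_1[g]\le C\sum q_1[\phi_i]\le\frac{C\beta}\mu\int W|g|^2 .$$
The second inequality also shows that $(\phi_i)\mapsto g$ is injective. So $\mu_n^u(W)\le C\beta\mu_j(W)$.

By Lemma 2, $\mu_{2n}^{u,\mathbf a}(W)\le C\beta\mu_j(W)$, and $2n\le K(j-1)$ for $K=8pK_0$. The case $j=1$ follows from Lemma 2 and $\beta_1\le\beta$. ∎

### Proof of Theorem B(c)

Assume $\alpha_1\beta_1<\infty$. Let $W,W'$ be nonzero weights supported in a ball $B$, and let $\bar\phi$ denote the mean over $B$. Put $\gamma_u(\tau)=\sup_\phi|\bar\phi|^2/q_u[\phi]$. By Poincaré's inequality on $B$,
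$$\mu_1^u(W;\tau)^{1/2}=\Big(\gamma_u(\tau)\int Wu^2\Big)^{1/2}+O(1)\qquad(\tau\to0).$$
Since $d\le2$, we have $\gamma_1(\tau)\to\infty$. Since $\alpha_1<\infty$, also $\gamma_u(\tau)\to\infty$. Let $\tau\to0$ in the inequality $\mu_1^u(W)/\mu_1^u(W')\le\alpha_1\beta_1\,\mu_1(W)/\mu_1(W')$. This gives
$$\frac{\int Wu^2}{\int W'u^2}\le\alpha_1\beta_1\frac{\int W}{\int W'} .$$
Concentrating $W$ and $W'$ at two arbitrary points proves the claim. The converse is (1). ∎

## 6. Proof of Theorem C

### Part (a)

Let $t=|x|$ if $d=1$ and $t=\log_+|x|$ if $d=2$. Put $u=(1+t)^{1/2}$ and $W=|\nabla t|^2(1+t)^{-2}$. Then $\beta_1\le2$ by §4.

The operator $-\Delta-W/4$ has at most one negative eigenvalue. For $d=1$, impose $\phi(0)=0$ and use Hardy's inequality. For $d=2$, impose mean zero on the unit circle. Then use Hardy's inequality in $t$ for the radial part, and $W\le|x|^{-2}$ for the other angular modes.

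For functions of $s=\log(1+t)$, the form of $H_u-\varepsilon W$ is a multiple of $\int_0^\infty(|\phi'|^2-\varepsilon|\phi|^2)\,ds$. So it has infinitely many negative min–max values for every $\varepsilon>0$. ∎

### Part (b)

Take unit discs $B_0$ and $D_i=B(x_i,1)$, $1\le i\le k$, with disjoint doubles inside a disc $B(0,L)$. Let $\Omega=\mathbb R^2\setminus\bigcup D_i$. For $R$ sufficiently large in terms of $k$, set
$$u=1+R^{-1}\log_+(|x|/L)\ \text{ on }\Omega,\qquad u=\max\big(R^{-1},1+R^{-1}\log|x-x_i|\big)\ \text{ on }D_i .$$

*Upper bound.* Let $f=u\phi$. Let $\sigma$ and $\sigma_i$ be the means of $|f|^2$ over $\{|x|=L\}$ and $\partial D_i$. Integrating the identity $u^2|\nabla\phi|^2=|\nabla f|^2-\nabla u\cdot\nabla(|f|^2/u)$ gives
$$\int_\Omega u^2|\nabla\phi|^2=\int_\Omega|\nabla f|^2+\frac{2\pi\sigma}R,\qquad\int_{D_i}u^2|\nabla\phi|^2\ge\int_{D_i}|\nabla f|^2-\frac{2\pi\sigma_i}R. \tag{10}$$
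Extend $f|_\Omega$ into each disc by inversion, cut off to its mean over $2D_i\setminus D_i$. This linear extension $\tilde f$ satisfies $q_1[\tilde f]\le Cq_u[\phi]$. The trace and Poincaré inequalities give $\sigma_i\le2\sigma+C_k\|\nabla\tilde f\|_2^2$. Hence $\sigma_i/R\le Cq_u[\phi]$.

Let $g=u(\phi-\tilde f)$ on $\bigcup D_i$ and $g=0$ on $\Omega$. It vanishes on each $\partial D_i$, and $u\le1$ on $D_i$. So (10), applied to $g$, gives $q_1[g]\le Cq_u[\phi]$.

Given $W$ and $j$, let $I$ be the set of $i$ such that some test function vanishing outside $D_i$ has free quotient greater than $\mu_j(W)$. Then $|I|<j$. Let $f^*=f$ on $D_i$ for $i\in I$, and $f^*=\tilde f$ elsewhere. By (10), $q_1[f^*]\le Cj\,q_u[\phi]$. Also
$$|f|\le|f^*|+\sum_{i\notin I}|g|1_{D_i}.$$
After imposing $j-1$ linear conditions on $f^*$, we get $\int W|f|^2\le Cj\,\mu_j(W)\,q_u[\phi]$. Thus $\beta_j\le Cj$.

*Lower bound.* For $i\ge1$ let $B_i=B(x_i,e^{-2R})$, and put $W=R^{-1}\sum_{i=0}^k|B_i|^{-1}1_{B_i}$. Let $\phi_0=\min(1,(2-u)_+)$. Let $\phi_i$ equal $R$ on $B_i$, vanish outside $B(x_i,e^{-R})$, and be harmonic in between. For $\phi=\sum z_i\phi_i$,
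$$\int u^2|\nabla\phi|^2\le\frac CR\sum|z_i|^2,\qquad\|\phi\|_W^2=\frac1R\Big(|z_0|^2+\sum_{i\ge1}|z_i+z_0/R|^2\Big).$$
So $\mu_{k+1}^u(W)\ge c$ for small $\tau$.

On the other hand, let $f$ have mean zero on $B_1,\dots,B_k$, with $\|\nabla f\|_2=1$. Write $\langle\cdot\rangle_S$ for the mean over $S$. Poincaré's inequality and radial integration give
$$\sum_{i\ge1}\langle|f|^2\rangle_{B_i}\le C,\qquad\sum_{i\ge1}|\langle f\rangle_{D_i}|^2\le CR,\qquad\langle|f|^2\rangle_{B_0}\le2\min_i|\langle f\rangle_{D_i}|^2+C_k .$$
Hence $\mu_{k+1}(W)\le C/k+C_k/R$, and $\beta_{k+1}\ge ck$ for large $R$. ∎

### Part (c)

We build the discrete hypercube into $\mathbb R^d$, in the spirit of Colin de Verdière's realizations of graphs by thin domains.

Let $n$ be a large multiple of $d$. Put $M=2^n$, $\Lambda=n^{2/d}$ and $r^{d-2}=\Lambda/M$. Divide $[0,1]^d$ into $M$ equal cubes labelled by $v\in\{\pm1\}^n$, with concentric balls $B_v$ of radius $r$. Add to the hypercube graph a vertex $\infty$ adjacent to every $v$. With $z_\infty=0$, put
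$$\mathcal D(z)=M^{-1}\sum_{\text{edges }vv'}|z_v-z_{v'}|^2 .$$
Write $\mathbb E$ for the average over $\{\pm1\}^n$, and $\bar\phi_v$ for the mean of $\phi$ over $B_v$.

*Step 1: the network.* We construct a regular function $w$ and test functions $\phi_z$, linear in $z$ and equal to $z_v$ on $2B_v$, such that
$$\int w|\nabla\phi_z|^2\le C\mathcal D(z),\qquad\mathcal D(\bar\phi)\le C\int w|\nabla\phi|^2\ \text{ for all }\phi. \tag{11}$$
For each edge $e$ take a translate $Q_e$ of $(-2,2)^d$, far from the others and from $[0,1]^d$. Since $d\ge3$, thin tubes give connected open sets $\Omega_v\supset\overline{2B_v}$ and $\Omega_\infty$ with disjoint closures, where $\Omega_\infty$ is a neighbourhood of infinity. We arrange that for $e=vv'$ the cube $Q_e$ meets only $\Omega_v$ and $\Omega_{v'}$, in its two slabs $\{\pm x_1>1/2\}$.

Let $\chi_e\ge0$ be translates of one continuous function, compactly supported in $Q_e$ and equal to $1$ on the middle cube of side $2$. Put
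$$w=\varepsilon+M^{-1}\sum_e\chi_e+\varepsilon^{-1}\min\Big(1,\operatorname{dist}\big(x,\mathbb R^d\setminus(\Omega_\infty\cup\textstyle\bigcup_v\Omega_v)\big)\Big).$$
Choose $\phi_z=z_v$ on $\Omega_v$, affine between the slabs on $\operatorname{supp}\chi_e$, and Lipschitz elsewhere. The first inequality in (11) holds for small $\varepsilon$.

For the second, fix a small ball in each slab of each middle cube. By Poincaré's inequality, the means of $\phi$ over the two balls in $Q_e$ differ by at most $C(\int\chi_e|\nabla\phi|^2)^{1/2}$. The mean over a ball in $\Omega_v$ differs from $\bar\phi_v$ by at most $C_n(\varepsilon\int w|\nabla\phi|^2)^{1/2}$, by Poincaré's inequality along a chain of balls. For $v=\infty$, use in addition Hardy's inequality outside a large ball. This proves (11) for small $\varepsilon$.

*Step 2: the first eigenvalue.* Put $u^2=w+T\sum_v\int_1^21_{sB_v}\,ds$. Let $W$ be a Hardy weight and $\omega_v=M\int_{2B_v}W$. Then $\omega_v\le C_2\Lambda$ and $\mathbb E\omega\le C_2$, with $C_2=C_2(d)$. For $\theta=\log\Lambda/(C_2\Lambda)$, convexity gives $\mathbb E\exp(\theta\omega)\le2$. The entropy inequality and Gross's dimension-free logarithmic Sobolev inequality $\operatorname{Ent}|z|^2\le C\mathcal D(z)$ [G] yield
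$$\theta\,\mathbb E\,\omega|z|^2\le\operatorname{Ent}|z|^2+(\log2)\,\mathbb E|z|^2\le C\mathcal D(z).$$
By extension from a ball, $\int_{sB_v}W|\phi-\bar\phi_v|^2\le C\int_{sB_v}|\nabla\phi|^2$ for $1\le s\le2$. Together with (11), these bounds give
$$h(u)\le\sup w/\inf w+C+CT\Lambda/\log\Lambda .$$
For large $T$, (6) gives $\beta_1\le CT\Lambda/\log\Lambda$.

*Step 3: the $n$th eigenvalue.* Take $W=r^{-2}\sum1_{B_v}$. Linear functions $z$ on the hypercube form an $n$-dimensional space on which $\mathcal D(z)=3\,\mathbb E|z|^2$. Testing with $\phi_z$ gives $\mu_n^u(W)\ge cT\Lambda$ for small $\tau$.

The Sobolev–Poincaré inequality in each small cube gives
$$\int W|f|^2\le C\int|\nabla f|^2+C\Lambda\int_{[0,1]^d}|f|^2 .$$
The free CLR bound gives $\mu_n(1_{[0,1]^d})\le Cn^{-2/d}$, so $\mu_n(W)\le C$. Hence $\beta_n\ge cT\Lambda\ge c\,\beta_1\log n$. ∎

## References

- [AHRS] P. Anderson, S. B. Hopkins, A. Rajaraman, D. Steurer, *Faster MAX-CUT on bounded threshold rank graphs*, arXiv:2511.11499.
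- [AHS] J. Avron, I. Herbst, B. Simon, *Schrödinger operators with magnetic fields I*, Duke Math. J. 45 (1978).
- [BRS] B. Barak, P. Raghavendra, D. Steurer, *Rounding semidefinite programming hierarchies via global correlation*, FOCS 2011.
- [F] R. L. Frank, *Remarks on eigenvalue estimates and semigroup domination*, arXiv:0903.0561.
- [FLS] R. L. Frank, E. H. Lieb, R. Seiringer, *Equivalence of Sobolev inequalities and Lieb–Thirring inequalities*, arXiv:0909.5449.
- [FSW] R. L. Frank, B. Simon, T. Weidl, *Eigenvalue bounds for perturbations of Schrödinger operators and Jacobi matrices with regular ground states*, Comm. Math. Phys. 282 (2008); arXiv:0707.0998.
- [G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).
- [GNY] A. Grigor'yan, Yu. Netrusov, S.-T. Yau, *Eigenvalues of elliptic operators and geometric applications*, Surveys in Differential Geometry IX (2004).
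- [KS] R. Kerman, E. Sawyer, *The trace inequality and eigenvalue estimates for Schrödinger operators*, Ann. Inst. Fourier 36 (1986).
- [Li] Y. Li, *A sharp higher-order Cheeger inequality*, arXiv:2609.35369.
- [LOT] J. R. Lee, S. Oveis Gharan, L. Trevisan, *Multiway spectral partitioning and higher-order Cheeger inequalities*, J. ACM 61 (2014).
- [LRTV] A. Louis, P. Raghavendra, P. Tetali, S. Vempala, *Many sparse cuts via higher eigenvalues*, STOC 2012.
- [M] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.
- [R] G. Rozenblum, *Domination of semigroups and estimates for eigenvalues*, St. Petersburg Math. J. 12 (2001).
- [W] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.
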